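\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\vep}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Complete convergence for the $q$-voter model for every $q<1$\\ in dimensions three and above and for large planar neighbourhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $q$-voter model on $\Z^d$ a site changes type at a rate equal to the $q$th power of the fraction of its neighbours that disagree with it. Cox and Perkins proved a complete convergence theorem with coexistence when there are at most eight neighbours and $q<1$ is close to $1$. They conjectured it for every neighbourhood, every $d\ge2$ and every $q<1$. We prove this conjecture for all $d\ge3$, and for $d=2$ whenever the number of neighbours exceeds an absolute constant.

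We also prove their conjecture that all $q$-voter models with $0\le q\le1$ are cancellative. For the remaining planar neighbourhoods this gives complete convergence for $q$ close to $1$; the full range of $q$ is left open there.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The $q$-voter model}
A \emph{neighbourhood} is a finite set $\cN=-\cN\subset\Z^d\setminus\{0\}$ that generates $\Z^d$. Put $n=|\cN|$ and let $p$ be the uniform law on $\cN$. We call $\cN$ \emph{isotropic} if the covariance matrix of $p$ is a multiple of the identity. Isotropy is assumed throughout \cite{CP25}, but we need it only in Corollary~\ref{c:near}.

We identify $\xi\in\{0,1\}^{\Z^d}$ with its set of $1$'s. For $0\le q\le1$, the $q$-voter model is the spin-flip system with rates
\[
c(x,\xi)=\Big(\frac{|\{y\in\cN:\xi(x+y)\ne\xi(x)\}|}{n}\Big)^q,\qquad 0^q:=0 .
\]
We write $\xi^A_t$ for the process started from $A$. The case $q=1$ is the voter model. It clusters if $d\le2$ and has a continuum of extremal equilibria if $d\ge3$. When $q<1$ the locally rare type is favoured, and one expects a single nontrivial equilibrium in every dimension $d\ge2$.

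This has been confirmed at the two ends of the parameter range. For $q=0$, the threshold voter model, coexistence is due to Cox and Durrett \cite{CD91} and Liggett \cite{Lig94}, and complete convergence to Handjani \cite{H99}. For $q$ near $1$ the model is a perturbation of the voter model. Agarwal, Simper and Durrett \cite{ASD} used this to study it on large tori, and Cox and Perkins \cite{CP25}, building on \cite{CMP,CP14}, proved complete convergence for $n\le8$. Related results for other voter models that favour rare types are in \cite{SS,CP14}. No monotonicity in $q$ is known, and we know of no neighbourhood for which the whole interval $0<q<1$ had been covered.

\subsection{A complete convergence theorem for all $q<1$}
Let $\beta_0(A)$ and $\beta_1(A)$ be the probabilities that $\xi^A$ reaches the traps $\emptyset$ and $\Z^d$, and let $\beta_\infty=1-\beta_0-\beta_1$. As in \cite{CP25}, we say that \emph{the complete convergence theorem with coexistence} (CCT) holds if there is a stationary law $\nu_{1/2}$ with the following properties. It is invariant under translations and under the exchange of $0$ and $1$, it is carried by configurations with infinitely many sites of each type, and for every $A$,
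\begin{equation}\label{cct}
\xi^A_t\Rightarrow\beta_0(A)\delta_\emptyset+\beta_\infty(A)\nu_{1/2}+\beta_1(A)\delta_{\Z^d}\quad\text{as }t\to\infty,
\end{equation}
where $\beta_\infty(A)>0$ unless $A$ is a trap. In that case $\delta_\emptyset$, $\delta_{\Z^d}$ and $\nu_{1/2}$ are the only extremal stationary laws.

Theorem~1.1 of \cite{CP25} gives the CCT for $n\le8$, $2\le d\le4$ and $q_c<q<1$, with $q_c$ not explicit. Conjecture~1.5 there asserts it for all $\cN$, all $d\ge2$ and all $0<q<1$. (Numbering refers to the arXiv version.) Here is our main result.

\begin{theorem}\label{t:main}
There is an absolute constant $n_0$ such that the CCT holds for every $q\in[0,1)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $d\ge3$ and $\cN$ is any neighbourhood;
\item[(b)] $d=2$ and $\cN$ is any neighbourhood with $|\cN|\ge n_0$.
\end{enumerate}
\end{theorem}

The restriction $n\le8$ in \cite{CP25} arises from the verification of the cancellative property, which we recall in Section~\ref{s:canc}. The next result is Conjecture~3.4 of that paper.

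\begin{theorem}\label{t:canc}
The $q$-voter model is cancellative for all $d\ge1$, all $\cN$ and all $q\in[0,1]$.
\end{theorem}

\begin{corollary}\label{c:near}
For every isotropic neighbourhood in $\Z^2$ there is a $q_c<1$ such that the CCT holds for $q_c<q<1$.
\end{corollary}

Together with Theorem~\ref{t:main}(a), this proves Conjecture~1.4 of \cite{CP25}.

\begin{remark}
We do not settle Conjecture~1.5 of \cite{CP25} completely. It remains open for $d=2$, $|\cN|<n_0$ and $q$ away from $1$, and this includes the planar nearest neighbour model. We have not computed $n_0$.
\end{remark}

\subsection{A general criterion and the method of proof}
Both parts of Theorem~\ref{t:main} are deduced from the following analogue of Griffeath's criterion for additive systems \cite{G78}.

\begin{theorem}\label{t:crit}
Suppose that for some $T>0$,
\begin{equation}\label{crit}
\sup_{B\text{ finite}}\ \liminf_{k\to\infty}P(\xi^B_{kT}\cap B\ne\emptyset)=1 .
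\end{equation}
Then the CCT holds.
\end{theorem}

For $d\ge3$ we place weights on the $1$'s so that their means solve the heat equation, and we estimate second moments. This follows the use of linear systems to prove survival of the contact process \cite{HL81,G83,X18}. The $q$-voter model is not additive, so we let the coefficients of the weight process depend on the current configuration. The resulting condition does not involve $q$: it is enough that the random walk with step law $p$ returns to its starting point with probability less than $1/2$. We show that this holds for every neighbourhood when $d\ge3$.

For $d=2$ we bound the model from below by additive systems and use a block construction. Near $q=1$, growth comes from triples of ancestral lines that fail to coalesce, a mechanism identified in \cite{CMP,CP25}. We build it directly into the comparison process, which yields estimates that are uniform in $\cN$.

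Section~\ref{s:canc} proves Theorem~\ref{t:canc} and Corollary~\ref{c:near}, and Section~\ref{s:crit} proves Theorem~\ref{t:crit}. Random walk estimates are collected in Section~\ref{s:rw}. The two parts of Theorem~\ref{t:main} are proved in Sections~\ref{s:d3} and~\ref{s:d2}.

\section{The cancellative property and graphical constructions}\label{s:canc}

For $S\subset\cN$ write $\bar S=S\cup\{0\}$. Following \cite{CP25}, a rate function is \emph{cancellative} if
\begin{equation}\label{canc}
c(x,\xi)=\frac{k_0}2\Big[1-(2\xi(x)-1)\sum_{A\subset\bar\cN}\beta(A)\prod_{y\in A}(2\xi(x+y)-1)\Big]
\end{equation}
for some $k_0>0$ and some probability $\beta$ on the nonempty subsets of $\bar\cN$. Threshold and geometric voter models are cancellative \cite{CD91}. The classical representation of $u^q$ as a Bernstein function shows that the $q$-voter model is a mixture of these.

\begin{lemma}\label{l:S}
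There is a random nonempty set $S\subset\cN$, with a law invariant under permutations of $\cN$, such that $P(S\cap D\ne\emptyset)=(|D|/n)^q$ for all $D\subset\cN$.
\end{lemma}

\begin{proof}
Take $S=\cN$ if $q=0$, and a uniform singleton if $q=1$. For $0<q<1$,
\[
u^q=\int_0^\infty(1-e^{-uv})\,\pi_q(dv),\qquad \pi_q(dv)=\frac{q}{\Gamma(1-q)}v^{-1-q}\,dv .
\]
Let $S_v$ contain each point of $\cN$ independently with probability $1-e^{-v/n}$. Give each nonempty $A\subset\cN$ the mass $\int P(S_v=A)\,\pi_q(dv)$. The sets that meet $D$ then have total mass $(|D|/n)^q$. Taking $D=\cN$ shows that this is a probability.
\end{proof}

Attach to each site a rate $2$ Poisson process of \emph{marks}, each carrying an independent copy of $S$. By Lemma~\ref{l:S}, any updating rule with the following property produces the $q$-voter model.
\begin{equation}\label{rule}
\parbox{0.84\textwidth}{At a mark at $x$, nothing changes if $\xi$ is constant on $x+\bar S$. Otherwise the new value of $\xi(x)$ is, given the past, a fair coin toss.}
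\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:canc}]
Given $S$, let $A$ be a uniformly chosen subset of $\bar S$ of odd size, and replace $\xi(x)$ by $\sum_{y\in A}\xi(x+y)\bmod 2$. Nothing changes if $\xi$ is constant on $x+\bar S$. If instead $\xi(x+y)\ne\xi(x)$ for some $y\in S$, then $A\mapsto A\triangle\{0,y\}$ is a bijection that changes the sum. So \eqref{rule} holds. As $|A|$ is odd, the new value of $2\xi(x)-1$ is $\prod_{y\in A}(2\xi(x+y)-1)$. This gives \eqref{canc} with $k_0=2$ and $\beta$ the law of $A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:near}]
Theorem~1.9 of \cite{CP25} gives the CCT for small $\vep$ for every monotone, cancellative, finite range voter model perturbation on $\Z^2$ whose drift $\Theta_3$ is positive. For the $(1-\vep)$-voter models, all hypotheses except the cancellative property are verified there for every isotropic $\cN$ (Example~3.8 and Corollary~5.3). Theorem~\ref{t:canc} supplies the missing one.
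\end{proof}

A second rule satisfying \eqref{rule} replaces $\xi(x)$ by the maximum or the minimum of $\xi$ on $x+\bar S$, according to a fair coin. It couples all the $\xi^A$ so that $\xi^A_t\subset\xi^{A'}_t$ whenever $A\subset A'$. We use this coupling in Section~\ref{s:crit}. Prescribing finitely many marks, and using that $\cN$ generates $\Z^d$, gives the following.
\begin{equation}\label{irr}
\parbox{0.84\textwidth}{Fix a site $y$, a finite set $D$ and $0<t_1\le t_2$. For $t\in[t_1,t_2]$ there is an event on which $y\in\xi_0$ implies $D\subset\xi_t$. It depends only on the marks at a fixed finite set of sites, and its probability is bounded away from $0$.}
\end{equation}

Put $u_t(A)=P(0\in\xi_t^A)$. Tracing the parity rule backwards in time gives the annihilating dual $\zeta_t$ started from $\{0\}$ (see \cite[Section III.4]{Lig85}). It is a finite set of odd size, and
\begin{equation}\label{dual}
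u_t(A)=P(|\zeta_t\cap A|\text{ is odd}).
\end{equation}
Duality also shows that the process started from product measure with density $1/2$ converges to a stationary law $\nu_{1/2}$; see \cite[Section 2]{CP14}. This law is translation invariant and symmetric.

Now let $A'$ retain each point of $A$ independently with probability $1/2$. Monotonicity and \eqref{dual} together give
\begin{equation}\label{half}
u_t(A)\ge E\,u_t(A')=\tfrac12P(\zeta_t\cap A\ne\emptyset).
\end{equation}

\section{A criterion for complete convergence: Proof of Theorem~\ref{t:crit}}\label{s:crit}

Assume \eqref{crit}, and let $s(A)=1-\beta_0(A)$. If $A$ is infinite then $s(A)=1$, because infinitely many of its sites receive no mark by any given time. The first lemma is a standard recurrence argument; compare \cite{SaSc}.

\begin{lemma}\label{l:rec}
We have $s(A)>0$ for $A\ne\emptyset$. Almost surely on the event that $\xi^A$ survives, every finite set is contained in $\xi^A_{kT}$ for infinitely many $k$.
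\end{lemma}

\begin{proof}
Let $R$ be the event that every finite set is contained in $\xi_{kT}$ for infinitely many $k$. By \eqref{irr} and the conditional Borel--Cantelli lemma, $R$ occurs almost surely if some site is occupied at infinitely many of the times $kT$. So $P_B(R)>0$ for some finite $B$ by \eqref{crit}, and $P_{\{0\}}(R)>0$ by \eqref{irr}. Since $R$ is increasing and translation invariant, $P_A(R)\ge P_{\{0\}}(R)$ for all $A\ne\emptyset$. L\'evy's zero-one law gives $P_{\xi_{kT}}(R)\to1_R$, so $R$ occurs almost surely on survival.
\end{proof}

\begin{lemma}\label{l:hit}
There is a $c>0$ such that, for all $A$ and all finite $F\ne\emptyset$,
\[
\liminf_{t\to\infty}P(\xi^A_t\cap F\ne\emptyset)\ge c\,s(A).
\]
For each $\delta>0$ there is a $K$ such that $c$ may be replaced by $1-5\delta$ when $|F|\ge K$.
\end{lemma}

\begin{proof}
Choose a finite $B$ with $P(\xi^B_{kT}\cap B\ne\emptyset)\ge1-2\delta$ for large $k$. By \eqref{irr} there are $c_B>0$ and a finite $B'$ with this property: if $B$ is occupied, then $0$ is occupied any given time $t\in[1,T+1]$ later on an event of probability at least $c_B$ that depends only on the marks in $B'$.

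Choose $J$ with $(1-c_B)^{J/2}\le\delta$. If $|F|$ is large enough, $F$ contains points $z_1,\dots,z_J$ for which the sets $z_i+B'$ are disjoint. Start the process from $D=\bigcup_i(z_i+B)$. For large $k$, Markov's inequality shows that with probability at least $1-4\delta$, at least half of the sets $z_i+B$ are occupied at time $kT$. These then have independent chances to reach their points $z_i$. Hence
\[
\liminf_{t\to\infty}P(\xi_t^D\cap F\ne\emptyset)\ge1-5\delta.
\]
Apply the strong Markov property at the first time $kT$ at which $\xi^A_{kT}\supset D$. Lemma~\ref{l:rec}, monotonicity and Fatou's lemma give the second assertion. The first follows in the same way with $\delta=1/4$ and a single point $z_1\in F$.
\end{proof}

\begin{lemma}\label{l:half}
For all $A$ and $x$, $\ \liminf_{t\to\infty}P(x\in\xi^A_t)\ge s(A)/2$.
\end{lemma}

\begin{proof}
We may take $x=0$. Define
\[
\ell=\inf_{A\text{ infinite}}\liminf_{t\to\infty}u_t(A),\qquad \pi=\inf_K\liminf_{t\to\infty}P(|\zeta_t|\ge K).
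\]
Let $A$ have product law with density $a\in(0,1/2)$. It is almost surely infinite, and by \eqref{dual},
\[
E\,u_t(A)=\tfrac12E\big[1-(1-2a)^{|\zeta_t|}\big]\le\tfrac12P(|\zeta_t|\ge K)+aK .
\]
Use Fatou's lemma and let $a\downarrow0$ to obtain $2\ell\le\pi$.

Next fix $A$ and $v>0$. The Markov property and \eqref{half} give $u_{t+v}(A)\ge\frac12P(\xi^A_t\cap\zeta_v\ne\emptyset)$, with $\zeta$ independent of $\xi^A$. As $\zeta_v\ne\emptyset$, Lemma~\ref{l:hit} and Fatou's lemma yield
\[
\liminf_{t\to\infty}u_t(A)\ge\tfrac12s(A)\big[(1-5\delta)P(|\zeta_v|\ge K)+c\,P(|\zeta_v|<K)\big].
\]
We may assume $c<1$. Let $v\to\infty$ and then $\delta\downarrow0$ to get
\begin{equation}\label{boot}
\liminf_{t\to\infty}u_t(A)\ge\tfrac12s(A)\,[\pi+c(1-\pi)].
\end{equation}
Taking $A$ infinite gives $\pi\ge2\ell\ge\pi+c(1-\pi)$. Thus $\pi=1$, and \eqref{boot} is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
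Call a set \emph{mixed} if it and its complement are both infinite. For mixed $A$, Lemma~\ref{l:half} and the $0$--$1$ symmetry give $P(x\in\xi_t^A)\to1/2$.

Let $A'$ have product law with density $1/2$. Almost surely $A'$ and $A\cap A'$ are mixed. Now $\xi_t^{A\cap A'}\subset\xi_t^A\cap\xi_t^{A'}$, and all three processes have the same limiting marginals. Hence $P(\xi^A_t(x)\ne\xi_t^{A'}(x))\to0$, and so $\xi_t^A\Rightarrow\nu_{1/2}$.

If $D$ is finite, choose a mixed $D'\supset D$. By Lemma~\ref{l:half},
\[
\limsup_{t\to\infty}P(\xi_t^D(x)\ne\xi_t^{D'}(x))\le(1-s(D))/2 .
\]
Let $A$ be finite and $f$ a local function. Applying this bound with $D=\xi^A_v$ gives
\[
\limsup_{t\to\infty}\big|Ef(\xi_t^A)-P(\xi_v^A=\emptyset)f(\emptyset)-P(\xi_v^A\ne\emptyset)\nu_{1/2}(f)\big|\le C_f\,E[1-s(\xi_v^A);\,\xi_v^A\ne\emptyset].
\]
The expectation on the right is the probability of extinction after time $v$, which tends to $0$. This proves \eqref{cct} for finite $A$, and symmetry gives it for cofinite $A$. Lemma~\ref{l:rec} shows that $\beta_\infty>0$ off the traps.

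Finally, Lemma~\ref{l:hit} with $A$ mixed gives $\nu_{1/2}(\{\emptyset\})=0$. By translation invariance and symmetry, $\nu_{1/2}$ is carried by mixed sets.
\end{proof}

\section{Random walk estimates}\label{s:rw}

Let $p_t$ be the transition function of the rate one walk with step law $p$. Recall that $p_t(x)\le p_t(0)$ and that $p_t(0)$ decreases in $t$. For the simple random walk on $\Z$ the return probability is $\phi(t)=e^{-t}I_0(t)$. We use the numerical fact $\max_t\sqrt t\,\phi(t)=0.4688\ldots$ (see \cite[Theorem 1]{BCV}) in the form
\begin{equation}\label{phi}
\phi(t)^2\le1/(4t).
\end{equation}

Below, $\cZ$ denotes a finite set of nonzero lattice vectors, no two of which are opposite. For $\Theta$ uniform on $[0,2\pi)^d$ put
\[
X_z=1-\cos(z\cdot\Theta),\qquad Y_\cZ=\sum_{z\in\cZ}X_z .
\]
Then $EY_\cZ=|\cZ|$ and $\Var Y_\cZ=|\cZ|/2$. Also $X_u$ is independent of $Y_\cZ$ if $u$ is not in the linear span of $\cZ$. By Fourier inversion, $Ee^{-tY_\cZ}$ is the return probability at time $t$ of the walk that makes each jump $\pm z$, $z\in\cZ$, at rate $1/2$. In particular, if $\cN=\cZ\cup(-\cZ)$ and $m=|\cZ|=n/2$, then $p_t(0)=Ee^{-tY_\cZ/m}$.

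\begin{lemma}\label{l:return}
If $d\ge3$, then $\int_0^\infty p_t(0)\,dt<2$. Equivalently, the discrete time walk with step law $p$ returns to $0$ with probability less than $1/2$.
\end{lemma}

\begin{proof}
We use twice the identity
\begin{equation}\label{avg}
\frac{Y_\cZ}{|\cZ|}=\frac1{|\cZ|}\sum_{z\in\cZ}\frac{Y_{\cZ\setminus\{z\}}}{|\cZ|-1}.
\end{equation}

\emph{Step 1.} We claim that if $\cZ$ has $k$ elements and rank at least $2$, then
\begin{equation}\label{rank2}
Ee^{-tY_\cZ}\le\frac1{2kt}+e^{-2kt/3}.
\end{equation}
Use induction on $k$. If every $\cZ\setminus\{z\}$ has rank at least $2$, then \eqref{rank2} follows from \eqref{avg} and convexity, since its right side depends only on $kt$.

Otherwise $\cZ$ consists of $l=k-1$ collinear vectors and one vector off their line. Let $u$ be the longest of the collinear ones, and let $a(t)$ be the probability that the walk generated by the other $l-1$ lies in $\Z u$ at time $t$. This walk leaves $\Z u$ at rate $l-1$. It enters $\Z u$ at rate at most $1$, because a coset of $\Z u$ contains at most two of its steps. So $a'\le1-la$, and $a(t)\le1/l+(1-1/l)e^{-lt}$. By \eqref{phi},
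\[
Ee^{-tY_\cZ}\le\phi(t)^2a(t)\le\frac1{4lt}+1_{\{l\ge2\}}e^{-lt}.
\]
As $l\ge k/2$, and $l\ge2k/3$ when $l\ge2$, this gives \eqref{rank2}.

\emph{Step 2.} We must show that $|\cZ|\,E[1/Y_\cZ]<2$ whenever $\cZ$ has rank at least $3$. By \eqref{avg}, convexity and induction, we may assume $\cZ=\cZ'\cup\{u\}$, where $\cZ'$ has rank $2$ and $u$ is outside its span. Put $k=|\cZ'|\ge2$ and $Y=Y_{\cZ'}$. Then
\[
E\frac1{Y_\cZ}=\int_0^\infty\phi(t)Ee^{-tY}dt=E\frac1{1+Y}+\int_0^\infty(\phi(t)-e^{-t})Ee^{-tY}dt .
\]
The first term satisfies
\[
E\frac1{1+Y}=\frac1{k+1}+E\frac{(Y-k)^2}{(k+1)^2(1+Y)}\le\frac1{k+1}+\frac{k}{2(k+1)^2}.
\]
The function $\phi(t)-e^{-t}$ is nonnegative. Its Laplace transform is $\psi(s)=(s(s+2))^{-1/2}-(s+1)^{-1}$, so $\int_0^\infty(\phi(t)-e^{-t})t^{-1}dt=\int_0^\infty\psi(s)\,ds=\log2$. With \eqref{rank2} we obtain
\[
|\cZ|\,E\frac1{Y_\cZ}\le1+\frac{k}{2(k+1)}+\frac{(k+1)\log2}{2k}+(k+1)\psi(2k/3).
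\]
For $k=2$ the right side is less than $1+0.334+0.520+0.138<2$. For $k\ge3$, the two middle terms form a convex function of $k/(k+1)\in[3/4,1]$ that is below $0.85$ at both endpoints. With $y=1+2k/3\ge3$, the last term is at most
\[
\frac{3y}2\cdot\frac1{2y(y^2-1)}\le\frac3{32}.
\]
The total is again less than $2$.
\end{proof}

\begin{lemma}\label{l:heat}
There is an absolute constant $C$ such that, if $d=2$ and $n\ge8$,
\[
p_t(0)\le e^{-t/4}+\frac{C}{\sqrt n\,t}\quad\text{for all }t>0.
\]
\end{lemma}

\begin{proof}
Let $h=\lfloor m/4\rfloor\ge m/8$ and $s=t/m$. Remove from $\cZ$ in turn $h$ pairs $(u_j,v_j)$, each maximising $|\det|$ among the vectors still present. Let $\cR$ be the set that remains, so that $|\cR|\ge m/2$.

Suppose first that all $h$ determinants are nonzero. By Cramer's rule, the points of $\pm\cR$ have coordinates in $[-1,1]^2$ in the basis $(u_j,v_j)$. So each coset of $\Gamma_j=\Z u_j+\Z v_j$ contains at most $9$ of them. By convexity,
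\[
p_t(0)\le\max_jE\exp\big(-sY_\cR-hs(X_{u_j}+X_{v_j})\big).
\]
This expectation is the probability that the sum of two independent walks is at $0$. The first has steps in $\pm\cR$. Conditioning on its last jump shows that it lies in $\Gamma_j$ with probability at most $e^{-t/2}+9/m$. The second moves in $\Gamma_j$, and is at any given point with probability at most $\phi(t/8)^2$. Thus $p_t(0)\le e^{-t/2}+C/(mt)$.

If some determinant vanishes, at least $m/2$ vectors of $\cZ$ lie on one line. Now let $u_1,\dots,u_h$ be the longest of these and $\cR$ the rest, so that $|\cR|\ge m/4$. Let $v\in\cZ$ lie off the line. Each coset of $\Z u_j$ contains at most two points of $\pm\cR$. The same argument gives
\[
p_t(0)\le\max_jE\exp(-sY_\cR-hsX_{u_j}-sX_v)\le(e^{-t/4}+4/m)\,\phi(t/8)\,\phi(t/m),
\]
and \eqref{phi} completes the proof.
\end{proof}

\begin{lemma}\label{l:three}
Let $g(t)=\int_0^tp_s(0)\,ds$. For three independent rate one walks started at distinct sites, the probability that no two meet by time $t$ is at least $e^{-12g(t)}$.
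\end{lemma}

\begin{proof}
Let $f(x_1,x_2,x_3)=\sum_{i\ne j}(p+1_{\{0\}})(x_i-x_j)$. On distinct triples, $f$ is the rate at which a collision occurs. So the probability in question is $E\exp(-\int_0^tf(W_s)\,ds)$, where $W$ is the three-particle exclusion process.

The function $f$ is bounded, symmetric and positive definite. For such functions, Liggett's inequality \cite[Proposition VIII.1.7]{Lig85} states that $Ef(W_s)$ is at most the corresponding expectation for independent walks. The latter is at most $12p_{2s}(0)\le12p_s(0)$. Now apply Jensen's inequality.
\end{proof}

\section{Proof of Theorem~\ref{t:main} in dimensions three and above}\label{s:d3}

Let $d\ge3$ and $0\le q<1$. Let $r$ be the return probability of the discrete time walk, so that $0<r<1/2$ by Lemma~\ref{l:return}. Put
\[
\gamma=1-r,\qquad\vep=1-q,\qquad\kappa=(r\gamma)^{-\vep/2},\qquad\bar\eta(x)=\sum_yp(y)\eta(x+y).
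\]
Constants in this section may depend on $\cN$ and $q$, but not on the finite set $B$ below.

\subsection{The weight process}
Start from $\xi_0=B\neq\emptyset$ and $\eta_0=1_B/|B|$. Define weights $\eta_t\ge0$, supported on the finite set $\xi_t$, as follows.
\begin{itemize}
\item When $x$ flips to $0$, set $\eta(x)=0$.
\item When $x$ flips to $1$, set $\eta(x)=\kappa\bar\eta(x)/c(x,\xi)$, computed just before the flip.
\item Between flips, let $\dot\eta(x)=\kappa(\bar\eta(x)-\eta(x))+c(x,\xi)\eta(x)$ for $x\in\xi$.
\end{itemize}
If $x\notin\xi$ and $c(x,\xi)=0$, then $\bar\eta(x)=0$. So at every site
\[
d\eta_t(x)=\kappa(\bar\eta_t(x)-\eta_t(x))\,dt+dM_t(x),
\]
where the $M(x)$ are local martingales. They have no common jumps and hence are orthogonal. If $f$ is the fraction of neighbours of $x$ that lie in $\xi_t$, then $d\langle M(x)\rangle_t=V_t(x)\,dt$, with
\[
V_t(x)=\begin{cases}(1-f)^q\,\eta_t(x)^2,&x\in\xi_t,\\ \kappa^2f^{-q}\,\bar\eta_t(x)^2,&x\notin\xi_t,\ f>0,\\0,&\text{otherwise.}\end{cases}
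\]
The key step is to bound $V$ by a quadratic form that does not depend on $\xi$. Define
\[
\cQ_x(\eta)=\gamma^{-\vep}\Big[q\sum_yp(y)\big(\eta(x+y)-\eta(x)\big)^2+\vep\gamma\,\eta(x)^2+\frac\vep r\big(\bar\eta(x)-r\eta(x)\big)^2\Big].
\]

\begin{lemma}\label{l:Q}
For all $t$ and $x$, $\ V_t(x)\le\cQ_x(\eta_t)$.
\end{lemma}

\begin{proof}
Let $D$ denote the sum over $y$ in $\cQ_x(\eta_t)$. Suppose $x\in\xi_t$. Then $D\ge(1-f)\eta_t(x)^2$, because $\eta_t$ vanishes off $\xi_t$. Concavity gives $(1-f)^q\le\gamma^{-\vep}(q(1-f)+\vep\gamma)$. So the first two terms of $\cQ_x$ already bound $V_t(x)$.

Suppose $x\notin\xi_t$ and $f>0$. Then $\eta_t(x)=0$, and $\bar\eta_t(x)^2\le fD$ by Cauchy--Schwarz. Concavity gives $\kappa^2f^\vep\le\kappa^2r^\vep(q+\vep f/r)=\gamma^{-\vep}(q+\vep f/r)$. Therefore
\[
V_t(x)=\kappa^2f^\vep\,\frac{\bar\eta_t(x)^2}f\le\gamma^{-\vep}\Big(qD+\frac\vep r\,\bar\eta_t(x)^2\Big).\qedhere
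\]
\end{proof}

For a nonnegative function $w(t,x)$, define
\[
\|w\|_1=\int_0^\infty\sum_xw(t,x)\,dt,\qquad\|w\|_*=\sup_{t,x}t^dw(t,x).
\]
Let $k(t,x)=\cQ_x(p_{\kappa t})$.

\begin{lemma}\label{l:k}
$\|k\|_1=(r/\gamma)^{\vep/2}<1$.
\end{lemma}

\begin{proof}
Let $G(x)=\int_0^\infty p_t(x)\,dt$. Then
\begin{equation}\label{green}
\int_0^\infty\sum_xp_{\kappa t}(x+y)\,p_{\kappa t}(x+y')\,dt=\frac{G(y-y')}{2\kappa}.
\end{equation}
We have $G(0)=1/\gamma$, and since $p(0)=0$,
\[
\sum_yp(y)G(y)=\sum_{y,y'}p(y)p(y')G(y-y')=G(0)-1=r/\gamma .
\]
So the three terms in the bracket defining $\cQ_x$ contribute to $2\kappa\gamma^\vep\|k\|_1$ the amounts
\[
2q,\qquad\vep,\qquad\frac\vep r\cdot\frac{r-2r^2+r^2}{\gamma}=\vep .
\]
These add up to $2$. Hence $\|k\|_1=\gamma^{-\vep}/\kappa=(r/\gamma)^{\vep/2}$, which is less than $1$ because $r<1/2$.
\end{proof}

\subsection{The second moment bound}
The total mass $|\eta_t|=\sum_x\eta_t(x)$ is a local martingale, and $\sum_xV_t(x)\le C|\eta_t|^2$ by Lemma~\ref{l:Q}. Localisation and Gronwall's lemma give $E|\eta_t|^2\le e^{Ct}$. So the $M(x)$ are square integrable martingales.

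Let $b_t=p_{\kappa t}*\eta_0$. For finitely supported $\varphi$, variation of constants gives $E\langle\varphi,\eta_t\rangle=\langle\varphi,b_t\rangle$ and
\begin{equation}\label{var}
\Var\langle\varphi,\eta_t\rangle=\int_0^t\sum_z\langle\varphi,p_{\kappa(t-s)}(\cdot-z)\rangle^2\,EV_s(z)\,ds .
\end{equation}
Put $U(t,x)=E\cQ_x(\eta_t)$ and $k_B(t,x)=\cQ_x(b_t)$, and let $\star$ denote convolution in space and time. Since $\cQ_x$ is a sum of squares of linear functionals, \eqref{var} and Lemma~\ref{l:Q} give $U\le k_B+k\star U$. The function $U$ is bounded on bounded time intervals and $\|k\|_1<1$. Iterating,
\[
U\le\sum_{j\ge0}k^{\star j}\star k_B .
\]
Now take $\varphi=\eta_0$ in \eqref{var}. With $w_B(t,x)=b_t(-x)^2$,
\begin{equation}\label{series}
\Var\langle\eta_0,\eta_t\rangle\le\sum_{j\ge0}(w_B\star k^{\star j}\star k_B)(t,0).
\end{equation}

As $p_t(0)\le Ct^{-d/2}$, the norms $\|k\|_*$, $\|k_B\|_*$ and $\|w_B\|_*$ are at most $C$. By \eqref{green},
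\[
\|k_B\|_1+\|w_B\|_1\le C\cE(B),\qquad\text{where }\cE(B)=|B|^{-2}\sum_{x,y\in B}G(x-y)\le G(0).
\]
In a convolution of $l$ functions evaluated at time $t$, one of the time variables is at least $t/l$. Consequently
\[
\|w_1\star\dots\star w_l\|_*\le l^d\sum_i\|w_i\|_*\prod_{i'\ne i}\|w_{i'}\|_1 .
\]
Apply this to \eqref{series}. In each term at least one of $w_B$ and $k_B$ enters through its $L^1$ norm, so
\[
t^d\Var\langle\eta_0,\eta_t\rangle\le C\cE(B)\sum_{j\ge0}(j+2)^{d+1}\|k\|_1^{\,j-1}\le C'\cE(B).
\]
By the local central limit theorem, $t^{d/2}E\langle\eta_0,\eta_t\rangle$ converges to a positive constant that does not depend on $B$. If $\xi_t^B\cap B=\emptyset$ then $\langle\eta_0,\eta_t\rangle=0$. So Chebyshev's inequality gives
\[
\limsup_{t\to\infty}P(\xi_t^B\cap B=\emptyset)\le C\cE(B).
\]
Since $G$ vanishes at infinity, $\cE(B)\to0$ as $|B|\to\infty$. Thus \eqref{crit} holds, and Theorem~\ref{t:main}(a) follows from Theorem~\ref{t:crit}.\qed

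\section{Proof of Theorem~\ref{t:main} in two dimensions}\label{s:d2}

Let $d=2$ and $0\le q<1$. Apply a linear map to the lattice so that $p$ has identity covariance. Then $|z|^2\le n$ for all $z\in\cN$. In this section $C$ denotes an absolute constant. The symbol $o(1)$ refers to $n\to\infty$, uniformly in $\cN$ and $q$, with the parameters $\delta$ and $K$ below held fixed.

Put $\rho=P(|S|\ge2)$, which is positive because $q<1$. By \eqref{rule}, the marks with $|S|=1$ can be replaced by \emph{arrows}, at rate $1-\rho$, at which a site copies a uniformly chosen neighbour. From now on ``mark'' means a mark with $|S|\ge2$. These occur at rate $2\rho$, and each carries a fair coin.

\subsection{The block construction}
A \emph{parent map for time $T$} is a random map $\Pi_T$ from sites to finite sets of sites, determined by the arrows and marks in $[0,T]$, such that the $q$-voter model can be constructed with
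\[
\Pi_T(x)\cap\xi_0\ne\emptyset\ \Longrightarrow\ x\in\xi_T .
\]
Write $\Pi_T(F)=\bigcup_{x\in F}\Pi_T(x)$. For $L>0$ and $j\in\Z$ let
\[
Q_j=2jLe_1+[-L,L]^2,\qquad Q_j^+=2jLe_1+[-5L,5L]^2 .
\]

\begin{proposition}\label{p:block}
For each $\delta\in(0,1)$ there is an $n_0$ such that the following holds if $n\ge n_0$. There are $T$, $L$, a parent map $\Pi_T$, and a class of nonempty finite \emph{good} sets, such that each $Q_j$ contains a good set. Moreover, for each good $F\subset Q_j$ there is an event of probability at least $1-2\delta$, determined by the arrows and marks in $Q_j^+$, on which $\Pi_T(F)$ contains good subsets of both $Q_{j-1}$ and $Q_{j+1}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}(b), assuming Proposition~\ref{p:block}]
This is the usual comparison with oriented percolation \cite{Dur95}. Fix $m$, and place a good set in $Q_j$ for each even $j\in[-m,m]$. Apply independent copies of $\Pi_T$ repeatedly, going backwards in time, and keep one good set in each box that is reached.

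Given the earlier steps, the block events at the next step have probability at least $1-2\delta$. They are independent for sets of indices at distance more than $5$. By \cite{LSS}, if $\delta$ is a small enough absolute constant, the set of boxes reached dominates a supercritical independent oriented percolation process $W^m_k$ started from the even sites of $[-m,m]$. The complete convergence theorem for that process \cite{Dur84} gives
\[
\lim_{m\to\infty}\liminf_{k\to\infty}P(W^m_{2k}\cap[-m,m]\ne\emptyset)=1 .
\]
Let $B$ be the set of sites in $\bigcup_{|j|\le m}Q_j$. By the definition of a parent map, $P(\xi^B_{2kT}\cap B\ne\emptyset)$ is at least the probability above. So \eqref{crit} holds with $2T$ in place of $T$, and Theorem~\ref{t:crit} applies.
\end{proof}

We prove Proposition~\ref{p:block} separately for $\rho\ge n^{-10}$ and $\rho<n^{-10}$. The estimates are uniform in the starting points, so we may take $j=0$.

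Fix an absolute constant $c_0>0$ with this property. Planar Brownian motion with variance parameter in $[1,2]$, started anywhere in $[-1,1]^2$, has probability at least $2c_0$ of staying in $(-4,4)^2$ up to time $1$ and ending in $2e_1+(-1,1)^2$.

\subsection{The case $\rho\ge n^{-10}$}
Use the maximum/minimum rule at marks, and lower the process as follows. Replace the minimum by $0$. Replace the maximum by the maximum over $x,x+y,x+y'$, where $\{y,y'\}$ is a uniform pair from $S$, and hence a uniform pair from $\cN$.

The lowered process is additive. A backward path from $(x,T)$ follows the arrows. It is killed at rate $\rho$, and at rate $\rho$ it splits into three paths. Let $\Pi_T(x)$ be the set of endpoints at time $0$ of these paths. This is a parent map. Take $T=n^{12}$ and $L=\sqrt T$, and call every set of $K$ sites good. Since $L\gg\sqrt n$, each $Q_j$ contains a good set.

Give each path the weight $e^{-\rho T}$. The expected weighted measure on paths from $x$ is then the law of a walk with step law $p$ and rate $1+\rho$. For ordered pairs of paths the expected weighted measure is as follows.
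\begin{itemize}
\item While the two paths are at different sites, they move as independent walks.
\item While they are at the same site, they separate at rate $\rho$, and each separation multiplies the weight by $6$.
\end{itemize}
To check the second statement, note that a split creates six separated pairs and two additional coincident pairs. Including killing and normalisation, the weight of coincident pairs changes at rate $2\rho-\rho-2\rho=-\rho$, while separated pairs are produced at rate $6\rho$.

Let $\alpha$ be the largest probability that two independent walks from distinct sites meet by time $T$. Their difference has rate at most $4$, and $p*p_t\le\min(1/n,p_t(0))$. Counting jumps onto $0$ and using Lemma~\ref{l:heat},
\[
\alpha\le\int_0^{4T}\min(1/n,p_t(0))\,dt=o(1).
\]
So from distinct starting points, the pairs that ever meet have expected weight at most $\sum_{i\ge1}(6\alpha)^i=o(1)$. From a common starting point, all pairs together have expected weight at most $6+o(1)$. Those that end at a common site have expected weight at most $e^{-\rho T}+o(1)=o(1)$.

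Let $F\subset Q_0$ be good. Let $Z(y)$ be the total weight of the paths from $F$ to $y$ that stay in $Q_0^+$, and put $Z_\pm=\sum_{y\in Q_{\pm1}}Z(y)$. The steps have length at most $\sqrt n=o(L)$, so the invariance principle gives $EZ_\pm\ge c_0K$ for large $n$. Pairs that never meet contribute to $EZ_\pm^2$ at most $(EZ_\pm)^2$. Hence, for large $n$,
\[
\Var Z_\pm\le7K,\qquad E\sum_yZ(y)^2=o(1).
\]
With probability at least $1-C/K-o(1)$, therefore, both $Z_\pm\ge c_0K/2$ and $\sum_yZ(y)^2\le c_0^2K/4$. On this event, Cauchy--Schwarz shows that $Z(y)>0$ at $K$ or more sites in each of $Q_{\pm1}$. Choosing $K$ large and then $n$ large proves Proposition~\ref{p:block} in this case.

\subsection{The case $\rho<n^{-10}$}
Change time so that arrows have rate $1$ and marks have rate $\lambda=2\rho/(1-\rho)\le4n^{-10}$. With $g(t)$ as in Lemma~\ref{l:three}, put
\[
g=g(1/\lambda)\ge\tfrac12,\qquad H=ne^{12g},\qquad\tau=\lambda^{-1}H^{-4},\qquad\tau'=\lambda^{-1}H^{-7}.
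\]
Lemma~\ref{l:heat} gives $g\le C+Cn^{-1/2}\log(1/\lambda)$, and hence $\tau'\ge n^2$ for large $n$. It also gives
\begin{equation}\label{scales}
p_t(0)\le\frac{C}{\sqrt n\,t}\quad\text{for }t\ge n .
\end{equation}
Since $\log H/(\sqrt n\,g)=o(1)$, it follows that $g(\tau')\ge g/2$ for large $n$.

\paragraph{A parent map for time $\tau$.}
We construct the process on $[0,\tau]$ using labels. Initially site $y$ carries the label $y$, whose value is $\xi_0(y)$. Arrows copy labels. At a mark at $x$, consider the labels present on $x+\bar S$.
\begin{itemize}
\item If there is only one, nothing happens.
\item If there are two, the coin decides whether $x$ keeps its label or takes the other one.
\item If there are three or more, $x$ receives a new label. Its value is the maximum or the minimum of their values, according to the coin.
\end{itemize}
Let $\xi_t(x)$ be the value of the label at $x$. Property \eqref{rule} holds, so this is the $q$-voter model.

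The \emph{line} of a space-time point is the path obtained by following the arrows back to time $0$, ignoring marks. It is a rate one walk. Define $\Pi(x)$ as follows. If the line of $(x,\tau)$ meets no mark, let $\Pi(x)$ consist of its endpoint. Otherwise let $(y,s)$ be the latest mark on it, and consider the lines of the points $(w,s)$ with $w\in y+\bar S$.
\begin{enumerate}
\item[(i)] If one of these lines meets an earlier mark, let $\Pi(x)=\emptyset$.
\item[(ii)] If not, their endpoints are the labels seen at $(y,s)$. If there are at most two of them, let $\Pi(x)$ consist of the one that $y$ carries after the mark.
\item[(iii)] If (i) fails and there are at least three endpoints, let $\Pi(x)$ be empty when the coin selects the minimum. When it selects the maximum, let $\Pi(x)$ consist of three of the endpoints, chosen uniformly using extra randomness attached to the mark.
\end{enumerate}
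By construction $\Pi$ is a parent map. The union of the at most $n+1$ lines used will be called the \emph{exploration} of $x$. It determines $\Pi(x)$, through the arrows and marks on it.

Let $\theta_1$ and $\theta$ be the probabilities of (i) and (iii). Then $\theta_1\le(n+1)(\lambda\tau)^2=(n+1)H^{-8}$. By Lemma~\ref{l:three}, $\theta\ge(1-e^{-\lambda\tau})e^{-12g}-\theta_1$. So for large $n$,
\begin{equation}\label{theta}
\tfrac12nH^{-5}\le\theta\le H^{-4},\qquad\mu:=E|\Pi(0)|=1+\tfrac12\theta-\theta_1=1+(\tfrac12+o(1))\theta .
\end{equation}

We need three more quantities.
\begin{itemize}
\item $\bar p(y)=P(y\in\Pi(0))/\mu$, a symmetric probability kernel.
\item $\sigma(z)$, the expected number of ordered pairs of distinct points of $\Pi(0)$ with difference $z$. Its total mass is $3\theta$.
\item $I(z)$, the probability that independent explorations of $0$ and $z$ share a space-time point. In particular $I(0)=1$.
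\end{itemize}
Norms below are taken on the lattice.

\begin{lemma}\label{l:est}
For large $n$ and all $k\ge1$,
\[
\|I\|_1\le\frac{C\tau}g,\qquad\langle\sigma,I\rangle=o(\theta),\qquad\|\bar p^{*k}\|_\infty\le\frac{C}{\sqrt n\,k\tau}.
\]
\end{lemma}

\begin{proof}
Let $h_t(z)$ be the probability that independent rate one walks from $0$ and $z$ meet by time $t$, and let $t\ge\tau'$. After a meeting, the walks spend expected time $g(2t)/2\ge g/4$ together during the next $t$ units of time. Comparing with the total time spent together gives
\[
\|h_t\|_1\le\frac{8t}g,\qquad h_\tau-h_{\tau'}\le\frac4g\int_{\tau'}^{2\tau}p_{2s}(0)\,ds=o(1),
\]
where the last step uses \eqref{scales}.

Explorations with no mark contribute at most $\|h_\tau\|_1$ to $\|I\|_1$. The probability that one of the two has a mark is at most $2\lambda\tau$. In that case there are at most $(n+1)^2$ pairs of lines, and the difference of each pair takes on average at most $1+2\tau$ values. Thus
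\[
\|I\|_1\le8\tau/g+2H^{-4}(n+1)^2(1+2\tau)\le C\tau/g .
\]

Next, $I\le h_\tau+2\lambda\tau\le h_{\tau'}+o(1)$, uniformly in $z$. Two lines are independent until they meet. Integrating over the time of the mark gives
\[
\|\sigma\|_\infty\le\lambda(n+1)^2\int_0^\tau p_{2s}(0)\,ds\le\lambda(n+1)^2g .
\]
Hence $\langle\sigma,I\rangle\le8(n+1)^2H^{-7}+o(\theta)$, which is $o(\theta)$ by \eqref{theta}.

Finally, write $\bar p=a\,p_\tau+\chi$, where $a=e^{-\lambda\tau}/\mu\ge1/2$ and $\chi\ge0$ is the contribution of explorations with a mark. The endpoint of each line is a time-$\tau$ walk shifted by a point of $\bar\cN$. So $\chi\le(n+1)\lambda\tau\,p_\tau(0)\le p_\tau(0)$. If $J$ is binomial with parameters $k$ and $a$, then
\[
\|\bar p^{*k}\|_\infty\le E[p_{J\tau}(0);\,J\ge1]+2^{1-k}p_\tau(0).
\]
The third bound now follows from \eqref{scales}.
\end{proof}

\paragraph{Verification of Proposition~\ref{p:block}.}
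Fix an absolute constant $M$ with $c_0e^{M/2}\ge3$, and put
\[
N=\lceil M/\theta\rceil,\qquad T=N\tau,\qquad L=\sqrt T .
\]
Then $\mu^N=e^{M/2}+o(1)$ and $\log N\le C\log H$. Let $\Pi_T$ be the composition of $N$ independent copies of $\Pi$, with the labels reset after each step. For a finite collection $F$ of particles, let $\cI(F)$ be the sum of $I(x-y)$ over ordered pairs of distinct particles, with $x,y$ their positions. Call a set $F$ of $K$ sites good if $\cI(F)\le\delta$.

Start $K$ particles at any sites of $Q_0$. Let $F_0,F_1,\dots,F_N$ be the branching random walk in which each particle uses its own independent exploration. We split the pairs in $F_k$ according to their last common ancestor, if they have one. For $1\le k\le N$ this gives
\[
E\cI(F_k)\le CK^2\|\bar p^{*k}\|_\infty\|I\|_1+CK\Big(\langle\sigma,I\rangle+3\theta\sum_{i=1}^{k-1}\|\bar p^{*i}\|_\infty\|I\|_1\Big).
\]
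Since $N\theta\le M+1$, Lemma~\ref{l:est} yields
\begin{equation}\label{small}
\sum_{k=1}^NE\cI(F_k)\le CK^2\Big(\frac{\log N}{\sqrt n\,g}+\frac{\langle\sigma,I\rangle}\theta\Big)=o(1).
\end{equation}

Let $R$ be the largest distance from $0$ reached by the exploration of $0$. We have $\tau\ge n^2$ and $(n+1)\lambda\tau=o(1)$. Doob's inequality, applied to each line, shows that $ER^4\le C\tau^2$ and that the explorations with a mark contribute $o(\tau)$ to $ER^2$. So $\bar p$ has covariance $\tau$ times a matrix tending to the identity, and fourth moment at most $C\tau^2$. As $N\to\infty$, the invariance principle applies to the $\bar p$-walk run for $N$ steps and scaled by $L$. Also $NP(R>L)\le C/N$.

Let $Z_\pm$ count the particles of $F_N$ in $Q_{\pm1}$ whose ancestors all lie in $[-4L,4L]^2$ and have explorations of radius at most $L$. The many-to-one formula gives, for large $n$,
\[
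EZ_\pm\ge K\mu^N(c_0-o(1))\ge2K .
\]
The $K$ families are independent. The size of each has second moment at most $\mu^N+3\theta N\mu^{3N}\le C$. So $P(Z_\pm<K)\le C/K$.

By \eqref{small}, $\cI(F_N)\le\delta$ with probability $1-o(1)$. On that event the particles of $F_N$ occupy distinct sites, and any $K$ of them form a good set. Thus, with probability at least $1-C/K-o(1)$, the particles counted by $Z_+$ and $Z_-$ include good subsets of $Q_1$ and $Q_{-1}$. This did not require $F_0$ to be good. Starting from the origin and repeating shows that every $Q_j$ contains a good set.

Now let $F_0$ be good. Run backwards in time, explorations in a common graphical construction have the same transition rates as independent ones until two of them touch. So the branching random walk, with its explorations, can be coupled to agree with the true iterates of $\Pi$ from $F_0$. By \eqref{small}, the coupling fails with probability at most
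\[
\sum_{k=0}^{N-1}E\cI(F_k)\le\delta+o(1).
\]
Hence, with probability at least $1-\delta-C/K-o(1)$, good subsets of $Q_1$ and $Q_{-1}$ are reached from $F_0$ through explorations contained in $Q_0^+$. This event is determined by the arrows and marks in $Q_0^+$. Choosing $K$ large and then $n$ large completes the proof of Proposition~\ref{p:block}, and with it that of Theorem~\ref{t:main}.\qed

\end{document}
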